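\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsopn}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}

\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fA}{\mathbf{A}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\fC}{\mathbf{C}}
\newcommand{\fT}{\mathbf{T}}

\begin{document}

\title{The linear identities satisfied by all bounded width algebras}
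\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Someone writes down a finite list of identities, with any number of variables and operation symbols but with no nesting. How can you tell whether every finite algebra of bounded width has terms which satisfy them?

We show that there are only two obstructions, which we call rotations and swaps, and that if each identity has at most $n$ variables then it is enough to look at one explicit algebra with $n+1$ elements. This classifies the linear strong Mal'cev conditions which hold in all locally finite congruence meet-semidistributive varieties. Recognizing them is PSPACE-complete, and takes polynomial time for fixed $n$. The proof combines Zhuk's strong subalgebras with a minimal rank argument in a finite monoid. As applications, we get an exact Loop Lemma for relations of any arity over bounded width algebras, and an explicit template on $n+1$ elements which pp-constructs an $n$-element structure if and only if that structure has bounded width.
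\end{abstract}

\maketitle

\section{Setup}

Notation: we write $[k] = \{1, \ldots, k\}$, we use $\Sg$ for generated subalgebras, and $\pi_i, \pi_{ij}$ are coordinate projections. If $f$ is a $k$-ary operation and $\sigma$ is a map defined on $[k]$, then $f^\sigma$ abbreviates $f(x_{\sigma(1)}, \ldots, x_{\sigma(k)})$. Relational structures are always finite, with finitely many relations.

\begin{defn} An operation $w$ is a \emph{weak near-unanimity operation} (WNU) if it satisfies
\[
w(y,x,\ldots,x) \approx w(x,y,\ldots,x) \approx \cdots \approx w(x,x,\ldots,y).
\]
A \emph{bounded width algebra} is a finite idempotent algebra which has WNU term operations of every arity $k \ge 3$.
\end{defn}

The name comes from constraint satisfaction. A relational structure has bounded width, meaning that its constraint satisfaction problem is decided by local consistency, exactly when the idempotent polymorphisms of its core form a bounded width algebra. Likewise, a locally finite variety is congruence meet-semidistributive exactly when it has idempotent WNU terms of every arity $k \ge 3$ (see \cite{local-consistency}, \cite{several-maltsev}).

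\begin{defn} A \emph{linear condition} is a finite set $\Sigma$ of identities $f^\sigma \approx g^\tau$, where $f$ and $g$ are operation symbols, not necessarily distinct. It \emph{holds} in an algebra if its symbols can be interpreted as idempotent term operations which make all of the identities true.
\end{defn}

Identities such as $f(x,x,y) \approx x$ are covered too, since we can replace the right hand side by $u(x)$ for a unary symbol $u$.

\begin{prob}\label{main-prob} Which linear conditions hold in every bounded width algebra?
\end{prob}

Identities in at most $n$ variables can be checked in the free algebra on $n$ generators, so it is equivalent to ask which linear conditions hold in every locally finite congruence meet-semidistributive variety.

\begin{ex} The best understood conditions are those in two variables. Kozik, Krokhin, Valeriote, and Willard \cite{several-maltsev} found WNUs of arities $3$ and $4$ with $w_3(x,x,y) \approx w_4(x,x,x,y)$. Jovanovi\'c, Markovi\'c, McKenzie, and Moore \cite{optimal-maltsev} used Ramsey theory to get a two-variable characterization by a single $4$-ary term, and Dragani\'c, Markovi\'c, Uljarevi\'c, and Zahirovi\'c \cite{decent} settled Problem \ref{main-prob} for conditions with one symbol and two variables.

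With more variables, there are positive results for various families. Brady \cite{bad-cycles} builds terms out of directed hypergraphs which have large chromatic number and avoid the cycles forbidden by a finite state machine, and in this way recovers the bounded width case of the Loop Lemma of Barto, Kozik, and Niven \cite{smooth-digraphs}. Zhuk \cite{xy-symmetric}, \cite{singleton} constructs several kinds of partially symmetric terms. Negative answers have needed separate counterexamples. For instance, the condition
\begin{equation}\label{sm5}
t(x,y,z,y) \approx t(y,x,z,z) \approx t(z,x,x,y)
\end{equation}
was proposed in \cite{optimal-maltsev} and refuted in \cite{bounded-width-examples}.
\end{ex}

To state the general answer, we follow sets of coordinates as they are passed along from one identity to the next.

\begin{defn} An \emph{instance} $X$ consists of a finite directed multigraph (loops are allowed), a nonempty finite set $X_v$ for each vertex $v$, and a subdirect relation $X_e \subseteq X_u \times X_v$ for each edge $e$ from $u$ to $v$.

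A \emph{step} is an edge traversed in either direction, where going backward uses the converse relation. A \emph{walk} $p$ is a sequence of consecutive steps, and $X_p$ is the composite of their relations, which is again subdirect. We write $pq$ for concatenation and $p^{-1}$ for reversal, and we put
\[
B + p = \{y \mid (x,y) \in X_p \text{ for some } x \in B\}, \qquad B - p = B + p^{-1}.
\]
The notation $B \pm p \subseteq C$ means that both of these sets lie in $C$. A closed walk $p$ at $v$ is \emph{reflexive} if $(x,x) \in X_p$ for all $x \in X_v$.
\end{defn}

\begin{defn} A \emph{support} of a linear condition $\Sigma$ is a choice of a nonempty set $X_f$ of coordinates of each symbol $f$, such that $\sigma(X_f) = \tau(X_g)$ for every identity $f^\sigma \approx g^\tau$ in $\Sigma$. We view it as an instance whose vertices are the symbols, in which this identity is an edge $e$ from $f$ to $g$ with
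\[
X_e = \{(i,j) \in X_f \times X_g \mid \sigma(i) = \tau(j)\}.
\]
\end{defn}

\begin{defn} Let $v$ be a vertex of an instance $X$.
\begin{itemize}
\item A \emph{rotation} of length $m \ge 2$ is a closed walk $p$ at $v$ together with pairwise disjoint nonempty sets $B_1, \ldots, B_m \subseteq X_v$, such that $B_i + p \subseteq B_{i+1}$ and $B_{i+1} - p \subseteq B_i$ for all $i$ modulo $m$.
\item A \emph{swap} is a pair of closed walks $p,q$ at $v$ together with disjoint nonempty sets $B, C \subseteq X_v$, such that $B \pm p \subseteq C$ and $C \pm q \subseteq B$.
\end{itemize}
We call $X$ \emph{untwisted} if it has no rotation and no swap at any vertex.
\end{defn}

Our main result, Theorem \ref{main}, is that \emph{a linear condition holds in every bounded width algebra if and only if it has an untwisted support}.

\begin{ex} The cyclic identity $f(x_1, \ldots, x_m) \approx f(x_2, \ldots, x_m, x_1)$, $m \ge 2$, has only the full support, and the $m$ singletons form a rotation.

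Condition \eqref{sm5} also has only the full support. Write $e_{ij}$ for the step which equates its $i$th expression with its $j$th. Then $B = \{1\}$ and $C = \{2,4\}$ form a swap, with $p = e_{12}$ and $q = e_{13}e_{21}e_{32}e_{31}$.
\end{ex}

\section{Warm up: the two obstructions}

In this section $n \ge 2$, and $\Sigma$ is a linear condition in which each identity has at most $n$ variables. We start with a single algebra which detects both obstructions.

\begin{defn} For $m \ge 2$, let $\rho_m$ be the permutation of $\{0, \ldots, m\}$ which fixes $0$ and sends $1 \mapsto 2 \mapsto \cdots \mapsto m \mapsto 1$. Let $\sqsubseteq$ be the total order $1 \sqsubset 0 \sqsubset 2$ on $\{0,1,2\}$. The relational structure $\fT_n$ has domain $\{0, \ldots, n\}$, and its relations are
\[
\{0\}, \quad \{1\}, \quad G = \{(x,y,z) \mid z = 0 \Rightarrow x = y\}, \quad \sqsubseteq, \quad \text{and the graphs of } \rho_2, \ldots, \rho_n.
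\]
The algebra $\bD_n$ has the same domain and one ternary operation $d$. If $y = z \ne 0$ then $d(x,y,z) = y$. Otherwise $d(x,y,z)$ is the first nonzero entry of $(x,y,z)$, or $0$ if there is none.
\end{defn}

So $\bD_n$ is the dual discriminator algebra on $[n]$ with a neutral element attached. The constraints of $\fT_n$ are Horn clauses, 2-SAT clauses, and unique games, where a variable may abstain by taking the value $0$.

\begin{prop}\label{test-algebra} $\bD_n$ is a bounded width algebra, and $d$ is a polymorphism of $\fT_n$.
\end{prop}
\begin{proof} Every two-element subset of $\bD_n$ is a subalgebra on which $d$ is a majority operation or a ternary semilattice operation. Hence no quotient of a subalgebra of $\bD_n$ with more than one element is essentially unary or affine, and $\bD_n$ has WNUs of all arities $k \ge 3$ by Lemma 4.5 of \cite{strong}.

The operation $d$ preserves every subset and commutes with every permutation fixing $0$, so it preserves $\{0\}$, $\{1\}$, and the graphs of the $\rho_m$. It preserves $G$ because it vanishes only at $(0,0,0)$. If we rename $1,0,2$ as $-1,0,1$, then $d(x,y,z)$ becomes the sign of $4x+3y+2z$, so $d$ preserves $\sqsubseteq$.
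\end{proof}

It will help to encode rotations and swaps as functions. Fix a support $X$ of $\Sigma$. A \emph{labeling} at $f$ is a map $a$ from $X_f$ to the nonnegative integers. Let $\preceq$ stand either for equality or for $\sqsubseteq$, where in the second case we only allow the labels $0,1,2$. For a walk $p$, write
\[
a \preceq_p a' \quad \text{if} \quad a(i) \preceq a'(j) \text{ for all } (i,j) \in X_p.
\]
Note that $a \preceq_p a' \preceq_q a''$ implies $a \preceq_{pq} a''$. We abbreviate $\rho_2 \circ a$ to $\bar a$. Unwinding the definitions gives the following dictionary.
\begin{itemize}
\item A rotation of length $m$ is a nonzero labeling $a$ with values in $\{0, \ldots, m\}$ and a closed walk $p$ such that $\rho_m \circ a =_p a$. Here $B_i = a^{-1}(i)$.
\item A swap is a nonzero labeling $a$ with values in $\{0,1,2\}$ and closed walks $p,q$ such that $a \sqsubseteq_p \bar a \sqsubseteq_q a$. Here $B = a^{-1}(2)$ and $C = a^{-1}(1)$.
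\end{itemize}
A labeling at $f$ is \emph{special} if it has the form $b \circ \sigma$, where $f^\sigma$ is one side of an identity of $\Sigma$ and $b$ is a labeling of the variables of that identity.

\begin{lem}\label{one-step} Let $e$ be the step from $f$ to $g$ given by an identity $f^\sigma \approx g^\tau$, let $p$ be a walk starting at $g$, and suppose that $a \preceq_{ep} a'$. Then there is a labeling $b$ of $\sigma(X_f)$ such that $a \preceq b \circ \sigma$ pointwise and $a \preceq_e b\circ\tau \preceq_p a'$.
\end{lem}
\begin{proof} Let $b(y)$ be the $\preceq$-largest of the labels $a(i)$ with $\sigma(i) = y$. This also makes sense when $\preceq$ is equality, since those coordinates $i$ have a common neighbor under $X_{ep}$ and therefore have the same label. Clearly $a \preceq b\circ \sigma$ and $a \preceq_e b \circ \tau$. If $(j,k) \in X_p$, then $b(\tau(j)) = a(i)$ for some $i$ with $(i,j) \in X_e$, so $b(\tau(j)) \preceq a'(k)$.
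\end{proof}

\begin{lem}\label{special} The labeling of a rotation is always special, so every rotation has length at most $n$. If $X$ has a swap, then it has one whose labeling is special.
\end{lem}
\begin{proof} The walks in a rotation or a swap are nonempty. For a rotation, apply Lemma \ref{one-step} to the first step of $p$. For a swap, write $p = ep'$, and use Lemma \ref{one-step} to find a special labeling $c$ with $a \sqsubseteq_e c \sqsubseteq_{p'} \bar a$. Since $a$ takes the value $2$, so does $c$. Since $\rho_2$ reverses $\sqsubseteq$, we also have $a \sqsubseteq_{p'^{-1}} \bar c \sqsubseteq_{e^{-1}} \bar a$. Together with $\bar a \sqsubseteq_q a$, this gives
\[
c \sqsubseteq_{p'qp'^{-1}} \bar c \sqsubseteq_{e^{-1}qe} c.\qedhere
\]
\end{proof}

\begin{thm}\label{necessity} If $\Sigma$ is satisfied by polymorphisms of $\fT_n$, then $\Sigma$ has an untwisted support.
\end{thm}
\begin{proof} Identify each symbol $f$ with the polymorphism interpreting it, and let $X_f$ be the set of coordinates on which $f$ depends. This set is nonempty, because $f$ preserves $\{0\}$ and $\{1\}$. We claim that
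\begin{equation}\label{vanishing}
f(a) = 0 \iff a \text{ vanishes on } X_f.
\end{equation}
If $a$ vanishes on $X_f$ then $f(a) = f(0, \ldots, 0) = 0$. Conversely, suppose that $f(a) = 0$, and let $b,b'$ be any two tuples which agree wherever $a$ vanishes. Then $(b,b',a)$ lies in $G$ coordinatewise, so $f(b) = f(b')$. Thus $f$ depends only on coordinates where $a$ vanishes.

Setting one variable of an identity $f^\sigma \approx g^\tau$ to $1$ and the others to $0$, we see from \eqref{vanishing} that $\sigma(X_f) = \tau(X_g)$. So $X$ is a support. We can now regard each $f$ as a function of labelings of $X_f$ with values in $\{0, \ldots, n\}$.

If $p$ is a walk from $f$ to $h$ and $a \preceq_p a'$, then $f(a) \preceq h(a')$. For the empty walk this holds because $f$ preserves $\preceq$, and otherwise Lemma \ref{one-step} and induction on the length of $p$ give
\[
f(a) \preceq f(b\circ\sigma) = g(b\circ \tau) \preceq h(a').
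\]

Suppose that a nonzero labeling $a$ at $f$ encodes a rotation of length $m$. Then $m \le n$ by Lemma \ref{special}, and $\rho_m(f(a)) = f(\rho_m \circ a) = f(a)$. If instead $a$ encodes a swap, then $f(a) \sqsubseteq f(\bar a) \sqsubseteq f(a)$, so $\rho_2(f(a)) = f(a)$. Either way $f(a) = 0$, which contradicts \eqref{vanishing}.
\end{proof}

\subsection{Hardness of checking for an untwisted support}

There are infinitely many walks, but only finitely many labelings, so the criterion can be tested.

\begin{thm}\label{complexity} Deciding whether a linear condition has an untwisted support is PSPACE-complete. If the number of variables in each identity is bounded by a constant, then it can be decided in polynomial time, with no restriction on the number of symbols or their arities.
\end{thm}
\begin{proof} We give the algorithm first. Given a support $X$, form a digraph on its special labelings with values in $\{0, \ldots, n\}$, with an arc from $a$ to $a'$ when $a \preceq_e a'$ for some step $e$. It has at most $2|\Sigma|(n+1)^n$ vertices. By Lemma \ref{one-step}, two special labelings satisfy $a \preceq_p a'$ for some walk $p$ exactly when $a'$ is reachable from $a$. So by Lemma \ref{special}, finding a rotation or a swap comes down to reachability in these digraphs. That takes polynomial time for fixed $n$, and polynomial space in general by Savitch's theorem.

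Now start with every $X_f$ equal to the set of all coordinates of $f$, and repeat the following. If some $X_f$ is empty, reject. If some $i \in X_f$ has $\sigma(i) \notin \tau(X_g)$ for an identity $f^\sigma \approx g^\tau$ (read in either direction), delete $i$. Otherwise $X$ is a support. If it is untwisted, accept, and if not, delete all the sets of some rotation or swap. No element of an untwisted support $X'$ is ever deleted: if $X' \subseteq X$ met one of the sets of a rotation or swap, then it would meet all of them, and the intersections would form a rotation or swap of $X'$. Each round deletes a coordinate, so there are polynomially many rounds.

For hardness we use the aperiodicity problem for inverse automata, which Birget, Margolis, Meakin, and Weil \cite{inverse-automata} proved to be PSPACE-complete. We are given partial injections of a nonempty finite set $Q$, and asked whether no product of these maps and their inverses has a cycle of length at least $2$. Let $N = 2|Q|+1$, regard $Q$ as a subset of $[N]$, and add to the list every partial injection of $[N]$ with a one-element domain. This does not change the answer. Take one $N$-ary symbol $f$, and for each $\varphi$ on the list write down an identity whose left side has a variable $y_i$ in position $i$ and whose right side has $y_i$ in position $\varphi(i)$, for each $i$ in the domain of $\varphi$. Fill all of the remaining positions with one more variable $z$.

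The added maps force the support to be all of $[N]$. The relation of a step $e$ is then the graph of a partial injection, together with all pairs going from outside its domain to outside its range. So $|B + e| \ge |B|$ always, and $|B+e| > N/2$ unless $B$ is contained in the domain. It follows that the sets of a rotation or a swap all have the same size, which is at most $N/2$, and that $p$ and $p^{-1}$ act on them as the corresponding product $\psi$ of partial injections and its inverse. In a rotation we get $\psi(B_i) = B_{i+1}$, and in a swap we get $\psi(B) = C = \psi^{-1}(B)$. In both cases $\psi$ has a cycle of length at least $2$. Conversely, the singletons of any such cycle form a rotation.
\end{proof}

\section{The general case}

We now turn to the converse of Theorem \ref{necessity}, for an arbitrary bounded width algebra. The first step is to trade the absence of rotations and swaps for a supply of reflexive walks, because reflexivity survives when we pass to generated subalgebras.

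\begin{lem}\label{words} Let $X$ be an untwisted instance, and let $p,q$ be closed walks at a vertex $v$.
\begin{itemize}
\item[(a)] Some product of copies of $p$ and $p^{-1}$ with exponent sum $1$ is reflexive.
\item[(b)] Some alternating product $p^{\pm1}q^{\pm1}p^{\pm1} \cdots q^{\pm1}p^{\pm1}$, beginning and ending with a factor $p^{\pm 1}$, is reflexive.
\end{itemize}
\end{lem}
\begin{proof} Say that a walk $r$ \emph{returns} $x$ if $(x,x) \in X_r$. We first find products of the required forms which return one given $x \in X_v$.

For (a), the exponent sums of the products which return $x$ form a subgroup $m\ZZ$ of $\ZZ$, with $m \ge 0$. In fact $m \ne 0$: following $X_p$ forward from $x$ leads to a directed cycle, and we can go around that cycle and then retrace our path to $x$. If $m \ge 2$, let $B_i$ be the set of elements reached from $x$ by products with exponent sum $i$ modulo $m$. These sets are nonempty and pairwise disjoint, and they form a rotation. So $m = 1$.

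For (b), consider the alternating products whose first factor is $p^{\pm1}$. Let $B$ be the set of elements reached from $x$ by those with an even number of factors (possibly zero), and let $C$ be the set reached by those with an odd number. Then $B \pm p \subseteq C$ and $C \pm q \subseteq B$. If $y \in B \setminus C$ and $z \in \{y\} \pm p$, then $z \notin B$, since otherwise $y \in B \mp p \subseteq C$. Hence $(B \setminus C) \pm p \subseteq C \setminus B$, and in the same way $(C \setminus B) \pm q \subseteq B \setminus C$. As there is no swap, $B \setminus C$ is empty, and so $x \in C$.

Now we take care of the elements of $X_v$ one after another. For (a), suppose that $r$ has exponent sum $1$ and returns $x_1, \ldots, x_k$. Then every product of $r$ and $r^{-1}$ returns these elements, and by the above some such product with exponent sum $1$ also returns $x_{k+1}$. For (b), keep two alternating products $r$ and $r'$ which both return $x_1, \ldots, x_k$, where $r$ begins and ends with $p^{\pm1}$ and $r'$ begins and ends with $q^{\pm1}$. Applying the one-element statement to the pairs $(r,r')$ and $(r',r)$ gives two products of the same forms which also return $x_{k+1}$.
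\end{proof}

Part (b) resembles the definition of Kozik's $pq$-instances \cite{slac}, which are the instances used in \cite{bad-cycles}, but there every exponent has to be $+1$. Every $pq$-instance is untwisted. The next lemma is what allows us to get by with the weaker hypothesis. Its proof looks at the elements of smallest nonzero rank in a transformation monoid, a familiar device from semigroup theory.

\begin{lem}\label{key} Let $X$ be an untwisted instance, let $Y$ be any instance on the same multigraph, and let $\cA$ be a nonempty family of nonempty proper subsets of $Y_v$, for some vertex $v$. Computing all sums in $Y$, suppose that
\begin{itemize}
\item[(i)] $E + p \in \cA \cup \{Y_v\}$ for every $E \in \cA$ and every closed walk $p$ at $v$, and
\item[(ii)] if $E, F \in \cA$ intersect and $r$ is a closed walk at $v$ which is reflexive in $X$, then $E + r$ intersects $F$.
\end{itemize}
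Then some $E \in \cA$ intersects $E + p$ for every closed walk $p$ at $v$.
\end{lem}
\begin{proof} In this proof all walks are closed walks at $v$, ``reflexive'' means reflexive in $X$, and $\top$ denotes $Y_v$. Note that $\top + p = \top$ for all $p$. Let $\cS$ be a minimal nonempty subfamily of $\cA$ which satisfies (i). By minimality, any member of $\cS$ can be sent to any other by some walk. It is enough to show that any two members of $\cS$ intersect, so suppose for a contradiction that $E_0, F_0 \in \cS$ are disjoint.

For $E \in \cS \cup \{\top\}$, let $N(E)$ be the set of members of $\cS$ which are disjoint from $E$. For every $F \in \cS$ and every walk $p$ we have
\begin{equation}\label{adjoint}
F \in N(E+p) \iff F - p \in N(E).
\end{equation}
Every $E \in \cS$ can be sent to $E_0$, so \eqref{adjoint} shows that $N(E) \ne \emptyset$, while $N(\top) = \emptyset$. It also shows that $N(E+p)$ depends only on $N(E)$ and $p$. Since disjointness is symmetric, we may therefore \emph{identify} members of $\cS$ which have the same value of $N$. After this identification the walks still act on $\cS \cup \{\top\}$, \eqref{adjoint} still holds, we still have $E \notin N(E)$, and now $E$ is determined by $N(E)$. Hypothesis (ii) says that
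\begin{equation}\label{shrink}
N(E + r) \subseteq N(E) \quad \text{for reflexive } r.
\end{equation}
In particular, a reflexive walk which permutes a subfamily of $\cS$ fixes each member of that subfamily.

Define $\im p = \{E + p \mid E \in \cS\} \setminus \{\top\}$. If $\im p$ is nonempty then so is $\im p^{-1}$, by \eqref{adjoint}. Call a nonempty set of the form $\im p$ a \emph{minimal image} if it has the smallest size among all such sets. If $\cB = \im s$ is a minimal image and $p$ is any walk, then $\im(sp)$ is either empty or has at least $|\cB|$ elements. Thus
\begin{equation}\label{all-or-nothing}
\text{$p$ either sends all of $\cB$ to $\top$, or maps $\cB$ bijectively onto a minimal image.}
\end{equation}
It follows that every member of $\cS$ belongs to some minimal image.

Next, for every minimal image $\cB = \im s$ there is a walk $p$ with $\im p = \im p^{-1} = \cB$. To find it, choose a walk $t$ which sends some member of $\im s^{-1}$ to a member of $\cS$ that $s$ does not send to $\top$, and put $p = s^{-1}ts$. Then $\im p$ is nonempty, hence so is $\im p^{-1}$. Both $p$ and $p^{-1}$ end with $s$, so both images are contained in $\cB$, and by minimality they equal $\cB$.

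Choose minimal images $\cB \ni E_0$ and $\cC \ni F_0$, and walks $p,q$ with
\[
\im p = \im p^{-1} = \cB, \qquad \im q = \im q^{-1} = \cC.
\]
Since $E_0 \in \im p^{\mp1}$ and $F_0 \in N(E_0)$, \eqref{adjoint} gives $F_0 \pm p \ne \top$. So by \eqref{all-or-nothing}, both $p$ and $p^{-1}$ map $\cC$ bijectively onto $\cB$. Symmetrically, both $q$ and $q^{-1}$ map $\cB$ bijectively onto $\cC$. Lemma \ref{words}(b) now gives a reflexive walk $r$ which maps $\cC$ onto $\cB$, and a reflexive walk $r'$ which maps $\cB$ onto $\cC$. The reflexive walk $rr'$ permutes $\cC$, so it fixes every $F \in \cC$, and \eqref{shrink} gives
\[
N(F) = N(F + r + r') \subseteq N(F+r) \subseteq N(F).
\]
So $F + r = F$ for all $F \in \cC$, and therefore $\cB = \cC$. In particular, $p$ permutes $\cB$.

Choose a walk $t$ which sends $E_0 + p$ to the member of $\cB$ that $p$ sends to $F_0$, and put $g = ptp$. Then $E_0 + g = F_0$. Since $E_0 \in N(E_0 + g)$, \eqref{adjoint} gives $E_0 - g \ne \top$. Both $\im g$ and $\im g^{-1}$ are contained in $\cB$, so by \eqref{all-or-nothing} both $g$ and $g^{-1}$ permute $\cB$. The walk $gg^{-1}$ is reflexive, so these two permutations are inverse to each other. Hence the reflexive product which Lemma \ref{words}(a) provides for $g$ acts on $\cB$ in the same way as $g$ does. It follows that $g$ fixes $E_0$. But then $E_0 = F_0 \in N(E_0)$, a contradiction.
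\end{proof}

The algebraic input is Zhuk's theory of strong subalgebras \cite{strong}. We recall the definitions, although we will use them only through the facts listed afterwards. A subuniverse is \emph{nontrivial} if it is nonempty and proper.

\begin{defn} A subuniverse $B$ of a finite idempotent algebra $\bA$ is \emph{strong} if it has one of the following \emph{types}.
\begin{itemize}
\item \emph{Binary absorbing} with term $t$: we have $t(B,A) \cup t(A,B) \subseteq B$. (Each $t$ gives its own type.)
\item \emph{Central}: some term $t$ has $t(B, \ldots, B, A, B, \ldots, B) \subseteq B$ for every position of $A$, and $(a,a) \notin \Sg((\{a\} \times B) \cup (B \times \{a\}))$ for every $a \notin B$.
\item \emph{PC}: $B$ is empty, or all of $A$, or a block of a congruence whose quotient is a product of polynomially complete algebras with no nontrivial binary absorbing, central, or projective subuniverses. (A subuniverse $P$ is projective if each basic operation has a coordinate at which an input from $P$ forces the output into $P$.)
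\end{itemize}
\end{defn}

The whole algebra has every type, and it is immediate that preimages under surjective homomorphisms keep their type. The following statements hold for bounded width algebras. The numbers refer to the arXiv version of \cite{strong}.
\begin{itemize}
\item[(S1)] If $|A| \ge 2$, then $\bA$ has a nontrivial strong subuniverse. (Theorem 3.3 and Lemma 3.4. The other outcomes listed there produce an affine or essentially unary quotient of a subalgebra, which lacks a WNU of some arity.)
\item[(S2)] If $R \le \bA_1 \times \cdots \times \bA_k$ is subdirect and each $B_i$ has the same type $T$ in $\bA_i$, then $\pi_1(R \cap (B_1 \times \cdots \times B_k))$ has type $T$ in $\bA_1$, provided that $T$ is not PC or that $\bA_1$ has no nontrivial central subuniverse. (Theorem 3.5.)
\item[(S3)] If $B$ and $B'$ are strong in $\bA$ and intersect, then $B \cap B'$ is strong in $B'$. (Lemma 3.6.)
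\item[(S4)] If $k \ge 3$ strong subuniverses of $\bA$ have empty intersection, but any $k-1$ of them have a common element, then all of them are binary absorbing. (Theorem 3.7.)
\item[(S5)] If $k \ge 3$, then every nonempty subuniverse of $\bA^k$ which is invariant under all permutations of the coordinates contains a constant tuple. (Lemma 4.6, together with (S1).)
\end{itemize}

We can get rid of the exception in (S4) by discarding some operations. This is in the spirit of the Semilattice Preparation Lemma of \cite{bounded-width-examples}.

\begin{lem}\label{reduct} Every bounded width algebra has a bounded width reduct $\bA$ with the following property: in any finite algebra $\bE$ in the variety generated by $\bA$, any collection of nonempty binary absorbing subuniverses has a common element.
\end{lem}
\begin{proof} Among the bounded width reducts, choose $\bA$ to have as few binary term operations as possible. Let $B$ be a nontrivial binary absorbing subuniverse of $\bE$, with term $s$. We will show that $B$ is binary absorbing with \emph{every} binary term operation $t$ of $\bA$ other than the projections. This is enough: such a $t$ exists because $s$ is not a projection, and if $b_i \in B_i$ for binary absorbing subuniverses $B_1, \ldots, B_k$, then $t(b_1, t(b_2, \ldots, t(b_{k-1},b_k)\ldots))$ lies in all of them.

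For $k \ge 3$, let $Z_k$ be the set of $k$-ary term operations of $\bA$ which, when evaluated in $\bE$, take a value in $B$ whenever at least one argument is in $B$. It contains $s(x_1, s(x_2, \ldots))$, and it is closed under permuting variables and under the operations of $\bA$. Therefore
\[
\{(f(y,x,\ldots,x), \ldots, f(x,\ldots,x,y)) \mid f \in Z_k\}
\]
is a nonempty symmetric subuniverse of the $k$th power of the algebra of binary term operations of $\bA$. By (S5), $Z_k$ contains a WNU $w_k$. The operations $w_k$ generate a bounded width reduct of $\bA$, so by minimality they generate $t$. As $t$ is not a projection, both variables occur in any expression for $t$ in terms of the $w_k$. Hence $t$ takes a value in $B$ whenever either of its arguments is in $B$.
\end{proof}

\begin{defn} A nonempty subuniverse $B$ of $\bE$ is \emph{stable} if there is a chain $E = B_0 \supseteq B_1 \supseteq \cdots \supseteq B_l = B$ in which each term is strong in the previous one.
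\end{defn}

Preimages of stable subuniverses under surjective homomorphisms are stable. The name, and the idea of organizing a bounded width argument around the following Helly property, come from Section 3.15 of Brady's notes \cite{notes}. We include a proof for the version needed here.

\begin{lem}\label{helly} Let $\bA$ and $\bE$ be as in Lemma \ref{reduct}. If $B^1, \ldots, B^k$ are pairwise intersecting stable subuniverses of $\bE$, then they have a common element.
\end{lem}
\begin{proof} Fix a chain $E = B^j_0 \supseteq B^j_1 \supseteq \cdots$ ending in $B^j$ for each $j$. For a vector $\alpha = (\alpha_1, \ldots, \alpha_k)$ of positions in these chains, put $H(\alpha) = \bigcap_j B^j_{\alpha_j}$, and let $\epsilon_j$ be the $j$th unit vector.

We claim that if $H(\alpha + \epsilon_j)$ is nonempty, then it is strong in $H(\alpha)$. Use induction on the sum of the entries of $\alpha$. If $\alpha_h = 0$ for all $h \ne j$, this is the definition of the chain. Otherwise pick $h \ne j$ with $\alpha_h > 0$. Both $H(\alpha)$ and $H(\alpha - \epsilon_h + \epsilon_j)$ are strong in $H(\alpha - \epsilon_h)$ by induction, and their intersection is $H(\alpha + \epsilon_j)$, so the claim follows from (S3).

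If the lemma fails, choose a minimal $\alpha$ with $H(\alpha) = \emptyset$, and let $J = \{j \mid \alpha_j > 0\}$. Since the $B^j$ intersect pairwise, $|J| \ge 3$. Put $\beta = \alpha - \sum_{j \in J} \epsilon_j$. The sets $H(\beta + \epsilon_j)$ for $j \in J$ are nonempty strong subuniverses of $H(\beta)$ with empty intersection, and if we leave out the $j$th one then the others intersect in $H(\alpha - \epsilon_j) \ne \emptyset$. By (S4) they are all binary absorbing, which contradicts Lemma \ref{reduct}.
\end{proof}

\begin{thm}\label{solvable} Let $X$ be an untwisted instance, let $\bA$ be a bounded width algebra, and let $h_v : X_v \to A$ be arbitrary maps. Then there are elements $a_v \in \Sg(h_v(X_v))$ such that for every edge $e$ from $u$ to $v$,
\[
(a_u, a_v) \in \Sg\{(h_u(i), h_v(j)) \mid (i,j) \in X_e\}.
\]
\end{thm}
\begin{proof} Passing to a reduct can only shrink generated subalgebras, so we may assume that $\bA$ is as in Lemma \ref{reduct}. Let $W$ be the instance whose sets $W_v$ and relations $W_e$ are the generated subalgebras in the statement. If a closed walk $r$ at $v$ is reflexive in $X$, then $W_r$ is a subuniverse of $W_v^2$ which contains every $(h_v(i),h_v(i))$, so $r$ is also reflexive in $W$.

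By a \emph{reduction} we mean a choice of stable subuniverses $Y_v$ of the $W_v$ such that every $Y_e = W_e \cap (Y_u \times Y_v)$ is subdirect in $Y_u \times Y_v$. A reduction is itself an instance, and $W$ is a reduction. Let $Y$ be a minimal one. If every $Y_v$ is a singleton, we are done.

Otherwise, by (S1) there are a vertex $v$ and a type $T$ such that $Y_v$ has a nontrivial subuniverse of type $T$. Choose them so that $T$ is not PC if that is possible. Then the proviso in (S2) holds for every $Y_u$. Let $\cA$ be the family of nontrivial subuniverses of $Y_v$ of type $T$. We check the hypotheses of Lemma \ref{key}. Hypothesis (i) follows by applying (S2) to one step at a time.

For (ii), let $E, F \in \cA$ intersect, and let $r$ be a nonempty closed walk which is reflexive in $X$ and visits the vertices $v = v_0, v_1, \ldots, v_l = v$. Let $R \le W_{v_0} \times \cdots \times W_{v_l}$ consist of the tuples $(x_0, \ldots, x_l)$ in which consecutive entries are related, in $W$, by the corresponding step of $r$. This relation is subdirect, so the sets
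\[
U_0 = \{x \in R \mid x_0 \in E\}, \quad U_i = \{x \in R \mid x_i \in Y_{v_i}\} \;\; (0 < i < l), \quad U_l = \{x \in R \mid x_l \in F\}
\]
are stable in $R$. Since $r$ is reflexive in $W$ and $E$ meets $F$, the sets $U_0$ and $U_l$ intersect. Following $r$ inside $Y$ from an element of $E$ gives a point of $U_0 \cap \cdots \cap U_{l-1}$, and following it backward from an element of $F$ gives a point of $U_1 \cap \cdots \cap U_l$. By Lemma \ref{helly} all of the $U_i$ have a common point, and that point shows that $E + r$ meets $F$ in $Y$.

So Lemma \ref{key} gives us an $E \in \cA$ which meets $E + p$, computed in $Y$, for every closed walk $p$ at $v$. We finish by propagating $E$ along trees, as in \cite{slac} and \cite{strong}. A \emph{pattern} is a finite oriented tree with a homomorphism to our multigraph. A \emph{realization} gives each node lying over a vertex $u$ a value in $Y_u$, so that the relations $Y_e$ hold along the edges, and it is \emph{admissible} if every node over $v$ gets a value in $E$. A realization of a subtree always extends to the whole tree, so the realizations of a pattern form a subdirect product $R'$.

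For each node over $v$, the realizations which give that node a value in $E$ form a stable subuniverse of $R'$. Any two of these intersect, because $E$ meets $E+p$ where $p$ is the walk traced out by the path between the two nodes. By Lemma \ref{helly}, every pattern has an admissible realization. So if we root a pattern at a node over $u$, then by (S2) the values of admissible realizations at the root form a nonempty subuniverse of $Y_u$ of type $T$. Gluing two patterns at their roots intersects these subuniverses, so for each $u$ there is a smallest one, which we call $Y'_u$.

Each $Y'_u$ is stable in $W_u$. If $e$ is a step from $u$ to $w$, take a pattern which produces $Y'_w$ and attach a new root over $u$ to its root by $e$. This shows that every element of $Y'_u$ is related by $e$ to an element of $Y'_w$. Thus $Y'$ is a reduction. The pattern with a single node gives $Y'_v \subseteq E \subsetneq Y_v$, contrary to the minimality of $Y$.
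\end{proof}

\begin{thm}\label{main} Let $n \ge 2$, and let $\Sigma$ be a linear condition in which each identity has at most $n$ variables. The following are equivalent.
\begin{itemize}
\item[(a)] $\Sigma$ holds in every bounded width algebra.
\item[(b)] $\Sigma$ holds in $\bD_n$.
\item[(c)] $\Sigma$ is satisfied by polymorphisms of $\fT_n$.
\item[(d)] $\Sigma$ has an untwisted support.
\end{itemize}
Consequently, deciding (a) is PSPACE-complete, and takes polynomial time for each fixed $n$.
\end{thm}
\begin{proof} Proposition \ref{test-algebra} shows that (a) implies (b) and that (b) implies (c). Theorem \ref{necessity} shows that (c) implies (d).

Now let $X$ be an untwisted support and let $\bA$ be a bounded width algebra. Let $N$ be the largest arity in $\Sigma$, and let $\bF$ be the algebra of $N$-ary term operations of $\bA$, which is again a bounded width algebra. We regard term operations of smaller arity as elements of $\bF$ which ignore their last few arguments. Apply Theorem \ref{solvable} to $\bF$, taking $h_f(i)$ to be the $i$th projection $x_i$. Each resulting element $a_f$ is generated by the $x_i$ with $i \in X_f$, so it is a term operation with the arity of $f$. Given an identity $f^\sigma \approx g^\tau$ of $\Sigma$, the pairs $(a,a')$ of term operations with the arities of $f$ and $g$ which satisfy $a^\sigma = a'^\tau$ form a subuniverse of $\bF^2$. It contains $(x_i,x_j)$ whenever $\sigma(i) = \tau(j)$, so it contains $(a_f,a_g)$. This proves (a).

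The last sentence of the theorem follows from Theorem \ref{complexity}.
\end{proof}

\section{Applications to constructing terms and templates}

We begin with the question studied in the last section of \cite{bad-cycles}: when must the relation generated by a given set of tuples contain a constant tuple? For binary relations this is the subject of the Loop Lemma \cite{smooth-digraphs}. Over bounded width algebras we can now answer it for every arity.

\begin{defn} If $S \subseteq V^k$ is a subdirect relation on a nonempty finite set $V$, let $X(S)$ be the instance with a single vertex, carrying the set $V$, and with one loop for each of the relations $\pi_{ij}(S)$, $i,j \in [k]$.
\end{defn}

\begin{cor}\label{loop} For $R \subseteq [n]^k$, the following are equivalent.
\begin{itemize}
\item[(a)] For every bounded width algebra $\bA$ and every $h : [n] \to A$, the subuniverse of $\bA^k$ generated by $h(R)$ contains a constant tuple.
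\item[(b)] There is a nonempty $S \subseteq R$, subdirect on some $V \subseteq [n]$, such that $X(S)$ is untwisted.
\end{itemize}
\end{cor}
\begin{proof} We may assume that $R$ is nonempty. Take a symbol $t$ whose coordinates are indexed by $R$, and let $\Sigma$ consist of the identities $t^{\pi_i} \approx t^{\pi_j}$ for $i,j \in [k]$. By considering free algebras, we see that (a) says exactly that $\Sigma$ holds in every bounded width algebra. The supports of $\Sigma$ are the nonempty $S \subseteq R$ whose $k$ projections are all the same set $V$.

Fix such a support $X$, with $X_t = S$, and fix $i \in [k]$. For any walk $p$, the relation $\{(r_i,r'_i) \mid (r,r') \in X_p\}$ is a composite of relations $\pi_{jl}(S)$, and every such composite arises from some $p$. So the rotations and swaps of $X(S)$ correspond to those rotations and swaps of $X$ whose sets are preimages under $\pi_i$. By Lemma \ref{special}, $X$ is untwisted if and only if $X(S)$ is. Now apply Theorem \ref{main}.
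\end{proof}

The criterion is also easy to check by hand for large families of identities.

\begin{defn} Let $\Gamma$ be a group of permutations of $[N]$. A partition of $[N]$ is \emph{$\Gamma$-rigid} if no element of $\Gamma$ cyclically permutes two or more pairwise disjoint nonempty sets, each of which is a union of blocks.
\end{defn}

\begin{cor}\label{symmetric} For every $\Gamma$, every bounded width algebra has an $N$-ary term $f$ such that
\[
f(a_{\gamma(1)}, \ldots, a_{\gamma(N)}) = f(a_1, \ldots, a_N)
\]
for all $\gamma \in \Gamma$ and all tuples $a$ whose partition into equal entries is $\Gamma$-rigid.
\end{cor}
\begin{proof} Let $\Sigma$ consist of the identities $f^\sigma \approx f^{\sigma\gamma}$, where $\gamma \in \Gamma$ and $\sigma : [N] \to [N]$ has a $\Gamma$-rigid kernel. The kernel of $\sigma\gamma$ is then $\Gamma$-rigid as well. Take the full support $X$. The relation of each step contains the graph of an element of $\Gamma$, so the same goes for each walk.

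If $X$ has a rotation or a swap, then by Lemma \ref{special} it has one whose sets are unions of blocks of a $\Gamma$-rigid partition. Let $X_p$ contain the graph of $\gamma \in \Gamma$. In a rotation, $\gamma(B_i) = B_{i+1}$ for all $i$. In a swap, $\gamma(B)$ and $\gamma^{-1}(B)$ are contained in $C$, and $|C| \le |C + q| \le |B|$, so $\gamma$ exchanges $B$ and $C$. Both cases contradict rigidity, so Theorem \ref{main} applies.
\end{proof}

\begin{ex}\label{almost-cyclic} If $N$ is odd and $\Gamma$ is the full symmetric group, then every partition with two blocks is rigid, and we recover the bounded width case of Zhuk's XY-symmetric terms \cite{xy-symmetric}. If $N$ is prime and $\Gamma$ is generated by an $N$-cycle, then every partition other than the partition into singletons is rigid. So for every prime $N$, every bounded width algebra $\bA$ has an $N$-ary term which is cyclic on all tuples with a repeated entry. For $N > |A|$ this is a cyclic term, as in the theorem of Barto and Kozik \cite{cyclic}.
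\end{ex}

Finally, we translate Theorem \ref{main} into the language of relational structures. We write $\fA \to \fB$ if there is a homomorphism from $\fA$ to $\fB$. Recall from \cite{wonderland} that $\fB$ \emph{pp-constructs} $\fA$ if $\fA$ is homomorphically equivalent to a structure which has a primitive positive interpretation in $\fB$. Such constructions give gadget reductions between constraint satisfaction problems, and they preserve bounded width and identities of the form $f^\sigma \approx g^\tau$. It is known that the structures of width $1$ are exactly those which are pp-constructed by Horn-SAT (see \cite{pcsp}). The structures $\fT_n$ turn out to play the same role for bounded width.

\begin{thm}\label{hull} Let $\fA$ be a relational structure with at most $n$ elements, $n \ge 2$. We can compute a finite structure $\widehat{\fA}$ of bounded width, pp-constructed by $\fT_n$, such that $\fA \to \widehat{\fA}$, and such that $\widehat{\fA} \to \fB$ for every bounded width structure $\fB$ with $\fA \to \fB$.
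\end{thm}
\begin{proof} We use the free structure of \cite{pcsp}. For a nonempty finite set $I$, let $P(I)$ be the set of polymorphisms of $\fT_n$ with coordinates indexed by $I$. The domain of $\widehat{\fA}$ is $P(A)$, and for each nonempty $k$-ary relation $R$ of $\fA$ the corresponding relation of $\widehat{\fA}$ is
\[
\{(f^{\pi_1}, \ldots, f^{\pi_k}) \mid f \in P(R)\}.
\]
Empty relations stay empty. Sending $a \in A$ to the projection onto the coordinate $a$ gives $\fA \to \widehat{\fA}$. The domain and the relations of $\widehat{\fA}$ are subsets of powers of $\{0, \ldots, n\}$ which are preserved by all polymorphisms of $\fT_n$, so they have primitive positive definitions in $\fT_n$. Thus $\fT_n$ pp-constructs $\widehat{\fA}$, and $\widehat{\fA}$ has bounded width by Proposition \ref{test-algebra}.

Let $h : \fA \to \fB$ be a homomorphism, where $\fB$ has bounded width. We may assume that $\fB$ is a core. Introduce a symbol $[g]$ for each $g \in P(A)$, and a symbol $[R,f]$ for each nonempty relation $R$ and each $f \in P(R)$, and let $\Sigma$ consist of all the identities
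\[
[R,f]^{\pi_i} \approx [f^{\pi_i}].
\]
The variables of these identities are indexed by $A$, and $\Sigma$ is satisfied by polymorphisms of $\fT_n$ by construction. By Theorem \ref{main}, it is satisfied by polymorphisms of $\fB$. Send each $g \in P(A)$ to the value of $[g]$ at $(h(a))_{a \in A}$. The image of $(f^{\pi_1}, \ldots, f^{\pi_k})$ is then the result of applying the polymorphism $[R,f]$ coordinatewise to the tuples $h(r)$, $r \in R$. So this map is a homomorphism from $\widehat{\fA}$ to $\fB$.
\end{proof}

\begin{cor}\label{universal} Let $n \ge 2$. A relational structure with at most $n$ elements has bounded width if and only if it is pp-constructed by $\fT_n$.
\end{cor}
\begin{proof} If $\fA$ has bounded width, take $\fB = \fA$ in Theorem \ref{hull} to see that $\fA$ is homomorphically equivalent to $\widehat{\fA}$. The converse holds because $\fT_n$ has bounded width.
\end{proof}

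No single $\fT_n$ pp-constructs all structures of bounded width. A directed cycle of prime length $\ell > n+1$ has bounded width and has no cyclic polymorphism of arity $\ell$, whereas $\fT_n$ has one by Example \ref{almost-cyclic}.

In the theory of promise constraint satisfaction, one asks whether a given pair $\fA \to \fB$ has a finite tractable structure sandwiched between its two members. The decidability of this question was raised in \cite{sandwiches} (see also \cite{larrauri}). For sandwiches of bounded width, there is only one candidate to check.

\begin{cor} Given $\fA$ and $\fB$, it is decidable whether there is a finite structure $\fC$ of bounded width with $\fA \to \fC \to \fB$.
\end{cor}
\begin{proof} By Theorem \ref{hull}, such a $\fC$ exists if and only if $\widehat{\fA} \to \fB$.
\end{proof}

\end{document}
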